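\documentclass[a4paper,twoside,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[headings]{fullpage}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\bQ}{{\mathbb Q}}
\newcommand{\bZ}{{\mathbb Z}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\fo}{{\mathfrak o}}
\newcommand{\fm}{{\mathfrak m}}
\newcommand{\fp}{{\mathfrak p}}
\newcommand{\ov}[1]{\overline{#1}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\ord}{ord}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{thmMAIN}{Theorem}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\newenvironment{pro}{\par\noindent{\it Proof:} }{\hfill $\square$\par\medskip}
\numberwithin{equation}{section}

\begin{document}

\title[Galois sections via Kummer theory]{Birational $p$-adic Galois sections via Kummer theory}
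\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{quotation}
\noindent \small {\bf Abstract} --- We give a short proof of the birational $p$-adic section conjecture in all dimensions, a theorem of Koenigsmann and Stix. The valuation belonging to a section is constructed explicitly, using only Kummer theory and textbook facts on valued fields.
\end{quotation}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Let $k/\bQ_p$ be finite and let $K/k$ be a field extension in which $k$ is algebraically closed, for example the function field of a geometrically irreducible normal variety over $k$. Fix algebraic closures $\bar k \subseteq \ov{K}$. By a \textbf{birational Galois section} we mean a continuous homomorphism
\[
s \, : \ \Gal_k \to \Gal_K
\]
that splits the restriction map $\Gal_K \to \Gal_k$ of absolute Galois groups. A \textbf{$k$-valuation} is a valuation that is trivial on $k$. We identify valuations with the same valuation ring. The decomposition group $D_{\bar v} \subseteq \Gal_K$ of a valuation $\bar v$ of $\ov{K}$ is the stabilizer of its ring.

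Koenigsmann \cite{Ko05} proved that the birational Galois sections of a curve over $k$ come from rational points, and Stix \cite{St13} proved that in any dimension they come from $k$-valuations with residue field $k$. Stix combines a Galois-theoretic criterion of Pop \cite{Po88} and the model theory of $p$-adically closed fields \cite{PR84} with a geometric argument involving abelian varieties. The last remark of \cite{St13} records a second proof, due to Koenigsmann and valid for any $K/k$. It is a brief deduction from the theorem that a field with the absolute Galois group of a $p$-adic field is $p$-adically closed, see \cite{Ko95} Theorem 4.1, and \cite{Ef95} for odd $p$.

Gitin, Koenigsmann and Stock \cite{GKS26} have recently proved this characterization for $\bQ_p$ without Galois cohomology. They use rigid elements, going-down theorems for henselianity, a lemma of Pop, and a transfer to characteristic $p$. Versions of the birational statement for smaller Galois groups are due to Str{\o}mmen \cite{Str15}, by means of rigid elements and canonical henselian valuations, and to Pop \cite{Po10}, \cite{Po17}, by means of a local-global principle for Brauer groups and, in higher dimension, rigid elements.

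\smallskip

In this note we prove the theorem of Stix directly, without appeal to any of these results. It is Theorem \ref{thm:main} below.

\begin{thmMAIN}
For every birational Galois section $s$ there is exactly one $k$-valuation $\bar v$ of $\ov{K}$ such that $s(\Gal_k) \subseteq D_{\bar v}$ and $v = \bar v|_K$ has residue field $k$.

The map $s \mapsto v$ partitions the conjugacy classes of sections into non-empty packets, one for each $k$-valuation of $K$ with residue field $k$.
\end{thmMAIN}

The idea is to work on $\ov{K}$ rather than on the fixed field of $s$. For a prime $\ell \neq p$, Kummer theory extends the $p$-adic valuation of $\bar k$ to a homomorphism $w : \ov{K}^\times \to \bQ_\ell$ that is invariant under $s(\Gal_k)$. Two factorizations of the form $1 - y^N = \prod (1 - \eta y)$ show that $w$ obeys an ultrametric rule, and so $w$ defines a valuation ring. This ring is Galois invariant by construction, so that henselianity needs no separate argument. A computation with $p$th powers then finds the residue field. The argument is the same for all $p$ and all dimensions.

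\medskip

\noindent
{\bf Sources.}
The plan of finding a valuation at a prime $\ell \neq p$ and then studying it at $p$ goes back to \cite{Ef95} and \cite{Ko95}. Proposition \ref{prop:ring} is a case of the rigid element construction of Ware \cite{Wa81} and Arason, Elman and Jacob \cite{AEJ87}. Lemma \ref{lem:units} is a form of the Steinberg relation for the tame symbol, and general theorems that derive ultrametric rules from such relations are in \cite{BT02} and \cite{To17}. The computation in Proposition \ref{prop:residue} is in the spirit of Pop's lemma \cite{Po88}, see also \cite{GKS26}, and the final inversion of $p$ is as in Koenigsmann's proof in \cite{St13}. What we believe to be new is the use of an invariant $w$ on all of $\ov{K}$, together with the short proof of Proposition \ref{prop:ultra} that it allows.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Review of valuations and Kummer theory}
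%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We use the following facts on a valued field $F$ of characteristic $0$, see \cite{EP05} Chapters 3--5. Recall that $F$ is henselian if its valuation has only one prolongation to $\ov{F}$.
\begin{enumerate}
\item[(V1)] The prolongations to $\ov{F}$ are conjugate under $\Gal_F$. The fixed field of the decomposition group of a prolongation has the same residue field as $F$.
\item[(V2)] If $F$ is henselian with valuation ring $A$, and $P \in A[T]$, then every simple root of the reduction of $P$ in the residue field lifts to a root of $P$ in $A$.
\item[(V3)] For a finite extension $F'/F$ of valued fields with ramification index $e$ and residue degree $f$ we have $ef \leq [F':F]$. Equality holds if $F$ is henselian of residue characteristic $0$.
\end{enumerate}

Let $\fo$ be the ring of integers of $k$, let $\pi$ be a uniformizer, and let $\nu : \bar k^\times \to \bQ$ be the $p$-adic valuation with $\nu(\pi) = 1$. We fix a prime $\ell \neq p$ and a primitive $\ell$th root of unity $\zeta \in \bar k$. Note that $\nu(1-\zeta) = 0$.

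Fix a section $s$ and let $L \subseteq \ov{K}$ be the fixed field of $s(\Gal_k)$. Restriction is an isomorphism $\Gal_L \to \Gal_k$, so $\ov{K} = L \bar k$. For a finite extension $k'/k$ in $\bar k$ we always write $L' = Lk'$. Then $\Gal_{L'} \to \Gal_{k'}$ is an isomorphism too, and Kummer theory shows that the inclusion $k' \subseteq L'$ induces isomorphisms
\begin{equation} \label{eq:kummer}
k'^\times/(k'^\times)^n = H^1(\Gal_{k'},\mu_n) \xrightarrow{\ \sim\ } H^1(\Gal_{L'},\mu_n) = L'^\times/(L'^\times)^n \qquad (n \geq 1).
\end{equation}
Given $x \in L'^\times$, we can therefore write $x = c_n u_n^{\ell^n}$ with $u_n \in L'^\times$ and with $c_n \in k'^\times$ unique up to $\ell^n$th powers. We define
\[
w(x) = \lim_{n \to \infty} \nu(c_n) \ \in \bQ_\ell .
\]
The limit exists because $c_{n+1}/c_n$ is an $\ell^n$th power in $k'$. It depends neither on the $c_n$ nor on $k'$, since the same decompositions serve over any larger field. We obtain a homomorphism
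\[
w \, : \ \ov{K}^\times \to \bQ_\ell
\]
with the following properties.
\begin{enumerate}
\item[(W1)] It extends $\nu$, and it is invariant under $\Gal_L$.
\item[(W2)] If $k'/k$ has ramification index $e$, then $w(L'^\times) \subseteq \frac{1}{e}\bZ_\ell$.
\item[(W3)] If $z \in L'^\times$ has $w(z) = 0$, then there is a root of unity $\xi \in k'$ of $\ell$-power order such that $z/\xi$ is an $\ell^n$th power in $L'$ for all $n$.
\end{enumerate}
Here (W1) holds because $\nu$ is invariant under $\Gal_k$, and (W2) is clear. For (W3), the principal units of $k'$ are $\ell$-divisible, so a uniformizer $\pi'$ of $k'$ and \eqref{eq:kummer} give
\[
\varprojlim_n L'^\times/(L'^\times)^{\ell^n} = \varprojlim_n k'^\times/(k'^\times)^{\ell^n} = (\pi')^{\bZ_\ell} \times \mu_{\ell^\infty}(k'),
\]
and $e \cdot w(z)$ is the exponent of $\pi'$ in the image of $z$.

\begin{ex}
Let $K = k(t)$ and let $L$ consist of the Puiseux series over $k$ that are algebraic over $K$. Then $w(x)$ is the $p$-adic value of the leading coefficient of $x$. In particular $w(t) = 0$, so $w$ is not itself the valuation that we are looking for.
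\end{ex}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{From Galois invariance to a valuation ring}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

The first factorization takes place in unramified extensions of $k$, the second in ramified ones.

\begin{lem} \label{lem:units}
Let $z \in \ov{K} \setminus \{0,1,\zeta\}$ with $w(z) = 0$. Then $w(z-1) = 0$ or $w(z-\zeta) = 0$.
\end{lem}
\begin{pro}
Choose $k'$ with $\zeta \in k'$ and $z \in L'$, let $e$ be its ramification index over $k$, and take $\xi$ as in (W3). It suffices to show that $\xi \neq 1$ implies $w(1-z) = 0$. Indeed, if $\xi = 1$, then this applies to $z/\zeta$, whose root of unity is $\zeta^{-1}$.

So let $\xi \neq 1$. For $N = \ell^n$ write $z = \xi u^N$ with $u \in L'$. Then
\[
1 - z = \prod_{\eta^N = \xi} (1 - \eta u).
\]
Every $\eta$ is a root of unity of exact order $N \cdot \ord(\xi)$. Hence all $\eta$ generate the same unramified extension of $k'$. Its degree $d_n$ is a power of $\ell$, because $\zeta \in k'$, and $d_n$ tends to infinity with $n$. The group $\Gal_{L'}$ fixes $u$ and permutes the $\eta$ in orbits of length $d_n$. By (W1) the value $w(1-\eta u)$ is constant on each orbit, and by (W2) it lies in $\frac{1}{e}\bZ_\ell$. Thus $w(1-z) \in \frac{d_n}{e} \bZ_\ell$ for all $n$, and so $w(1-z) = 0$.
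\end{pro}

\begin{prop} \label{prop:ultra}
Let $x \in \ov{K}^\times$ with $w(x) \neq 0$. Then $w(1-x) \in \{0, w(x)\}$.
\end{prop}
\begin{pro}
Choose $k'$ with $x \in L'$, let $e$ be its ramification index over $k$, and choose $N = \ell^n$ so large that $w(x)/N \notin \frac{1}{e}\bZ_\ell$. Let $y$ be any $N$th root of $x$. As $k'(\mu_N)/k'$ is unramified, (W2) shows that $y$ does not lie in $E = L'(\mu_N)$. Under $\sigma \mapsto \sigma(y)/y$ the Galois group of $E(y)/E$ is therefore a non-trivial subgroup of $\mu_N$, and such a subgroup contains $\zeta$. So $y$ and $\zeta y$ are conjugate over $E$, and by (W1) the element
\[
z = \frac{1 - \zeta y}{1-y}
\]
has $w(z) = 0$. We compute
\[
z - 1 = \frac{(1-\zeta)\,y}{1-y}, \qquad z - \zeta = \frac{1-\zeta}{1-y}.
\]
Since $w(1-\zeta) = 0$, Lemma \ref{lem:units} says that $w(1-y)$ is either $w(y) = w(x)/N$ or $0$. Now the factorization $1 - x = \prod_{y^N = x} (1-y)$ yields
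\begin{equation} \label{eq:ratio}
w(1-x) = r \cdot w(x) \quad \text{ for some } r \in \bQ \text{ with } 0 \leq r \leq 1.
\end{equation}
If $r \neq 0$, then \eqref{eq:ratio} applies also to $1-x$ in place of $x$. This gives $1/r \leq 1$, so $r = 1$.
\end{pro}

Since $w(-1) = 0$, we may restate the proposition as an ultrametric rule for $a,b \in \ov{K}^\times$:
\begin{equation} \label{eq:ultra}
w(a) \neq w(b) \quad \Longrightarrow \quad a + b \neq 0 \ \text{ and } \ w(a+b) \in \{w(a), w(b)\}.
\end{equation}
We define three subsets of $\ov{K}$, where $S$ should be thought of as a supply of small elements:
\[
M = \{x \neq 1 \ ; \ w(1-x) = 0\}, \qquad
S = \{x \in M \setminus \{0\} \ ; \ w(x) \neq 0\}, \qquad
\OO = \{a \ ; \ aS \subseteq M\}.
\]

\begin{prop} \label{prop:ring}
The set $\OO$ is a valuation ring of $\ov{K}$ that is stable under $\Gal_L$. It contains $\fo$ and does not contain $1/\pi$.
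\end{prop}
\begin{pro}
Stability is immediate from (W1), and clearly $0 \in \OO$. We check the axioms in turn.

\smallskip

(a) \emph{If $x \neq 0$ and $w(x) \neq 0$, then $x \in S$ or $x^{-1} \in S$.} This follows from Proposition \ref{prop:ultra} and $w(1-x^{-1}) = w(1-x) - w(x)$.

\smallskip

(b) \emph{We have $S \subseteq \OO$.} Let $x,y \in S$. By \eqref{eq:ultra} the element
\[
1 - xy = (1-x) + x(1-y) = (1-y) + y(1-x)
\]
is non-zero, and its value under $w$ lies in $\{0,w(x)\} \cap \{0,w(y)\}$. If this value were not $0$, it would equal both $w(x)$ and $w(y)$. But then $w(xy) = 2w(x) \neq 0$, and Proposition \ref{prop:ultra} allows only the values $0$ and $2w(x)$. Hence $xy \in M$.

\smallskip

(c) \emph{If $x,y \in S$, then $xy \in \OO$.} Let $t \in S$. Among the non-zero numbers $w(x)$, $w(y)$, $w(t)$, some two have non-zero sum. By (b) the product of the corresponding two elements lies in $S$, and by (b) again $xyt \in M$.

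\smallskip

(d) \emph{The set $\OO$ is closed under multiplication.} Let $0 \neq a \in \OO$. If $w(a) = 0$, then $aS \subseteq S$, and so $a\OO \subseteq \OO$. If $w(a) \neq 0$, then $a \in S$, for otherwise (a) would give $1 \in aS \subseteq M$. This leaves only products of two elements of $S$, which are covered by (c).

\smallskip

(e) \emph{If $a \notin \OO$, then $a^{-1} \in \OO$.} If $w(a) \neq 0$, use (a) and (b). If $w(a) = 0$, choose $t \in S$ with $at \notin M$. Then $(at)^{-1} \in S$ by (a), and $a^{-1} = t \cdot (at)^{-1} \in \OO$ by (c). In particular $\pm 1 \in \OO$.

\smallskip

(f) \emph{If $a \in \OO$, then $1-a \in \OO$.} Let $t \in S$. Then $t' = t/(t-1)$ lies in $S$, as $w(t') = w(t)$ and $1-t' = (1-t)^{-1}$. So $at' \in M$, and the identity
\[
1 - (1-a)t = (1-t)(1-at')
\]
shows that $(1-a)t \in M$.

\smallskip

For non-zero $a,b \in \OO$ we may assume $b/a \in \OO$ by (e), and then $a + b = a\big(1 - (-b/a)\big) \in \OO$. Thus $\OO$ is a valuation ring.

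Finally, the non-zero elements of $\pi\fo$ lie in $S$. Hence $\pi\fo \subseteq \OO$, while $1/\pi \notin \OO$ because $1 \notin M$. With $q = \#(\fo/\pi\fo)$, every $c \in \fo$ satisfies $c^q - c \in \pi\fo$. So $c$ is integral over $\OO$ and therefore lies in $\OO$.
\end{pro}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{On the residue field and the packets}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Let $A = \OO \cap L$, a valuation ring of $L$, and let $\fm$ be its maximal ideal. We have $\fo \subseteq A$ and $p \in \pi A \subseteq \fm$. Since $\OO$ is stable under $\Gal_L$, the ring $A$ is henselian by (V1). We now use \eqref{eq:kummer} with $n = p$.

\begin{prop} \label{prop:residue}
The valuation ring $A[1/\pi]$ of $L$ contains $k$ and has residue field $k$.
\end{prop}
\begin{pro}
Put $U = 1 + \pi\fo$. We first show that for every $x \in \fm$ we can write
\begin{equation} \label{eq:pth}
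1 + x = c\,(1+z)^p \qquad \text{with } c \in U \text{ and } z \in \fm.
\end{equation}
Let $k'/k$ be unramified of degree $p$, and let $\theta$ be an integer of $k'$ of trace $1$. Then
\[
P(T) = \prod_{\sigma \in \Gal(k'/k)} \big(1 + \sigma(\theta) T\big) = 1 + T + \cdots
\]
has coefficients in $\fo$, and $P(T) - (1+x)$ has the simple root $0$ modulo $\fm$. By (V2) there is $t \in \fm$ with
\[
1 + x = P(t) = N_{L'/L}(1 + \theta t).
\]
By \eqref{eq:kummer} we have $1 + \theta t \in k'^\times (L'^\times)^p$, and moreover $N_{k'/k}(k'^\times) \subseteq \pi^{p\bZ}\fo^\times \subseteq U (k^\times)^p$. So $1+x = cy^p$ with $c \in U$ and $y \in L$. As $y^p \in 1 + \fm$ and $A/\fm$ has characteristic $p$, we find $y \in 1 + \fm$. This proves \eqref{eq:pth}.

\smallskip

Next we show that $\fm = \pi A$. Suppose that $x \in \fm \setminus \pi A$, so that also $\pi/x \in \fm \setminus \pi A$. Reducing \eqref{eq:pth} modulo $\pi A$ gives
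\[
z^p \in x + \pi A \subseteq x(1+\fm).
\]
Since $1 + \fm \subseteq U(L^\times)^p$ by \eqref{eq:pth}, it follows that $x \in U(L^\times)^p$. The same holds for $\pi/x$, and hence for $\pi$. Now \eqref{eq:kummer} yields $\pi \in U(k^\times)^p$, which contradicts $\nu(\pi) = 1$.

\smallskip

Let $a \in A$ and apply \eqref{eq:pth} to $x = \pi a$. As $z \in \fm = \pi A$, we have $(1+z)^p \in 1 + \pi^2 A$, and therefore $a \equiv (c-1)/\pi$ modulo $\pi A$. Thus $A = \fo + \pi A$. Iterating this and using that $\fo$ is complete, we get
\[
A = \fo + \fp, \qquad \text{where } \ \fp = \bigcap_{n \geq 1} \pi^n A.
\]
Then $\fp$ is a proper ideal of $A[1/\pi] = k + \fp$, with quotient $k$.
\end{pro}

\begin{thm} \label{thm:main}
Let $k/\bQ_p$ be finite and let $K/k$ be a field extension in which $k$ is algebraically closed.
\begin{enumerate}
\item For every section $s$ of $\Gal_K \to \Gal_k$ there is exactly one $k$-valuation $\bar v$ of $\ov{K}$ such that $s(\Gal_k) \subseteq D_{\bar v}$ and $v = \bar v|_K$ has residue field $k$.
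\item The valuation $v$ depends only on the $\Gal_{K\bar k}$-conjugacy class of $s$, and every $k$-valuation of $K$ with residue field $k$ arises from a section. So these valuations index a partition of the conjugacy classes of sections into non-empty packets.
\end{enumerate}
\end{thm}
\begin{pro}
\emph{Existence.} Let $\bar v$ be the $k$-valuation of $\ov{K}$ with ring $\OO[1/\pi]$. This ring is stable under $\Gal_L = s(\Gal_k)$ by Proposition \ref{prop:ring}. Its intersection with $L$ is $A[1/\pi]$, which has residue field $k$ by Proposition \ref{prop:residue}. As $k \subseteq K \subseteq L$, the residue field of $v$ is $k$ as well.

\smallskip

\emph{Uniqueness.} Let $\bar v_1$ and $\bar v_2$ be as in (1). Their residue fields contain $\bar k$ and are algebraic over $k$, so they correspond to places $\rho_i : \ov{K} \to \bar k \cup \{\infty\}$ that are the identity on $\bar k$. These places commute with the action of $\Gal_L$, and so they map $L$ to $k \cup \{\infty\}$.

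Let $f \in L$. We claim that $\rho_1(f) = \rho_2(f)$. Replacing $f$ by $(f-a)/(f-b)$ for distinct $a,b \in k \setminus \{\rho_1(f),\rho_2(f)\}$, we may assume that both $c_i = \rho_i(f)$ lie in $k^\times$. For each $n \geq 1$, exactly one $n$th root of $f/c_i$ is mapped to $1$ by $\rho_i$, and this root is then fixed by $\Gal_L$. Hence $c_1/c_2$ is an $n$th power in $L$, and by \eqref{eq:kummer} also in $k$. Since $\bigcap_n (k^\times)^n = \{1\}$, the claim follows.

So $\bar v_1$ and $\bar v_2$ agree on $L$. By (V1) they are conjugate under $\Gal_L$, which fixes both. Thus $\bar v_1 = \bar v_2$.

\smallskip

\emph{Packets.} Conjugating $s$ by an element of $\Gal_{K\bar k}$ replaces $\bar v$ by a conjugate and does not change $v$. Conversely, let $v$ be a $k$-valuation of $K$ with residue field $k$, and let $\bar v$ be a prolongation to $\ov{K}$. We recall the standard argument that $D_{\bar v} \to \Gal_k$ splits. By Zorn's lemma there is a field $F$ with $K \subseteq F \subseteq \ov{K}$ that is maximal among those with residue field $k$ under $\bar v$. Maximality and (V1) show that $\Gal_F \subseteq D_{\bar v}$, so $F$ is henselian. The value group of $F$ is divisible: if $\bar v(x)$ were not divisible by a prime $r$, then $F(\sqrt[r]{x})$ would be a larger field with residue field $k$, by (V3).

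Now $F\bar k$ is henselian with divisible value group and residue field $\bar k$, so $F \bar k = \ov{K}$ by (V3). Moreover $F \cap \bar k = k$, because $F \cap \bar k$ embeds over $k$ into the residue field of $F$. Therefore $\Gal_F \to \Gal_k$ is an isomorphism, and its inverse is a section with image in $D_{\bar v}$.
\end{pro}

\begin{rmk}
(1) If $K$ is the function field of a proper variety $X/k$, then the center of $v$ on $X$ is a $k$-rational point. For smooth proper curves this recovers the theorem of \cite{Ko05}.

(2) The inclusion $k \subseteq L$ is essential for the definition of $w$, and so is the use of all finite extensions of $k$. The argument therefore does not reprove the characterization of $p$-adically closed fields by their abstract Galois group, nor the metabelian refinements of \cite{Po10} and \cite{Po17}.
\end{rmk}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\end{document}
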